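\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\xvect}{\mathbf{x}}
\newcommand{\zvect}{\mathbf{z}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[The class of a regular Hessenberg variety]{A short proof of the formula for the cohomology and $K$-class of a regular Hessenberg variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Insko, Tymoczko, and Woo expressed the cohomology class and the $K$-class of a regular Hessenberg variety as a Schubert polynomial and a Grothendieck polynomial in repeated variables. We prove both formulas at once, directly from the definition of these polynomials by divided differences. The Hessenberg variety is the zero scheme of a section of a vector bundle, so its class is a product. The polynomial is reached from a product of $n^2$ factors by divided differences, each of which cancels one factor. We also give a short proof of the dimension bound that the argument needs, valid in every characteristic.
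\end{abstract}

\maketitle

Let $\kk$ be an algebraically closed field. Write $G=GL_n(\kk)$, and let $B\subseteq G$ consist of the upper triangular matrices, so that the points of $G/B$ are the complete flags $F_\bullet$ in $\kk^n$. A {\em Hessenberg function} is a nondecreasing map $h$ from $[n]=\{1,\ldots,n\}$ to itself with $h(i)\geq i$ for every $i$. Together with an $n\times n$ matrix $X$, it determines the {\em Hessenberg variety}
$$\Y_{X,h}=\{F_\bullet\mid XF_i\subseteq F_{h(i)}\text{ for all } i\}$$
of De Mari, Procesi, and Shayman~\cite{DMPS92}. As in~\cite{ITW20}, it carries the possibly nonreduced scheme structure given by the equations $(g^{-1}Xg)_{ji}=0$ for $j>h(i)$. We call $X$ {\em regular} if no two of its Jordan blocks share an eigenvalue.

The class of a regular Hessenberg variety has been computed in several ways. Anderson and Tymoczko wrote the cohomology class as a product of linear forms~\cite{AT10}. Abe, Fujita, and Zeng treated $\Y_{X,h}$ as the zero scheme of a section of a vector bundle and found its cohomology class and $K$-class when $h(i)>i$ for all $i<n$~\cite{AFZ20}. For regular semisimple $X$, Knutson, Sanchez, and Sherman-Bennett recently described both classes through a degeneration to a union of Richardson varieties~\cite{KSS26}.

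This paper concerns the formula of Insko, Tymoczko, and Woo~\cite[Theorem~1]{ITW20}. Let $w_h\in S_{2n}$ be the permutation that has the entry $n+i$ in position $i+h(i)$ for each $i\in[n]$, and has $1,\ldots,n$ in increasing order in the remaining positions. Let
$$\xvect_h=(x_1,\ldots,x_{h(1)},x_1,x_{h(1)+1},\ldots,x_{h(2)},x_2,\ldots,x_{h(n)},x_n),$$
and let $\LL_j$ be the line bundle on $G/B$ with fiber $F_j/F_{j-1}$.

\begin{theorem}[Insko--Tymoczko--Woo]\label{theorem: main}
Let $h$ be any Hessenberg function. Assume that $X$ is regular or, more generally, that $\dim\Y_{X,h}=\sum_{i=1}^n(h(i)-i)$. Then
\begin{align*}
[\Y_{X,h}]&=\mathfrak{G}_{w_h}(\xvect_h) &&\text{in } K^0(G/B), \text{ where } x_j=1-[\LL_j],\\
[\Y_{X,h}]&=\mathfrak{S}_{w_h}(\xvect_h) &&\text{in } H^*(G/B), \text{ where } x_j=c_1(\LL_j^\vee).
\end{align*}
Here $\mathfrak{G}$ and $\mathfrak{S}$ denote Grothendieck and Schubert polynomials.
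\end{theorem}

In the other normalization used in~\cite{ITW20}, namely $\hat{\mathfrak{G}}_w(y_1,y_2,\ldots)=\mathfrak{G}_w(1-y_1,1-y_2,\ldots)$, the first formula reads $[\Y_{X,h}]=\hat{\mathfrak{G}}_{w_h}(\xvect_h)$ with $x_j=[\LL_j]$. We take $H^*(G/B)$ to be the Chow ring. The cycle map carries the formula to singular cohomology when $\kk=\mathbb{C}$, and to $\ell$-adic cohomology in general.

The proof in~\cite{ITW20} intersects a matrix Schubert variety with a linear space. It uses Fulton's theorems on the equations and the Cohen--Macaulay property of matrix Schubert varieties~\cite{Ful92}, Knutson and Miller's computation of their $K$-polynomials~\cite{KM05}, an analysis of Tor modules, and a comparison of two ideals by Pl\"ucker relations. It also uses Precup's formula for $\dim\Y_{X,h}$~\cite{Pre18}. We need none of these. Apart from basic dimension theory, our geometric input is the textbook formula for the class of the zero scheme of a regular section.

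The observation behind our proof is that $\xvect_h$ is the list $(x_1,\ldots,x_n,x_1,\ldots,x_n)$ permuted by $w_h$ itself. Evaluating the polynomial of a permutation at that same permutation is a familiar operation for {\em double} Schubert and Grothendieck polynomials, where the result is a product over inversions; see Kostant and Kumar~\cite{KK90} and Buch and Rim\'anyi~\cite{BR04}. One relation among the $x_j$ lets the usual induction for that fact apply to the single polynomial of $w_h$. The resulting product is the one in~\cite{AT10,AFZ20}, and we identify it with $[\Y_{X,h}]$ by the zero scheme argument found in those papers. Our dimension bound adapts Friedland's theorem that only finitely many matrices have prescribed eigenvalues and prescribed off-diagonal entries~\cite{Fri72}. So the techniques are known ones, and our contribution is to show that they suffice for Theorem~\ref{theorem: main}. No result of the papers named in this paragraph is assumed below.

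\begin{example}
Take $n=3$ and $h=(2,3,3)$, so that $w_h=124356$ and $\xvect_h=(x_1,x_2,x_1,x_3,x_2,x_3)$. Since $\LL_1\otimes\LL_2\otimes\LL_3$ is trivial,
\begin{align*}
\mathfrak{G}_{w_h}(\xvect_h)&=1-[\LL_1]^2[\LL_2]=1-[\LL_1\otimes\LL_3^\vee] &&\text{in } K^0(G/B),\\
\mathfrak{S}_{w_h}(\xvect_h)&=2x_1+x_2=x_1-x_3 &&\text{in } H^*(G/B).
\end{align*}
These are the classes of the divisor $\Y_{X,h}$ on which the map $\LL_1\to\LL_3$ induced by $X$ vanishes.
\end{example}

\section{Line bundles and zero schemes on the flag variety}

We first set up notation that covers both theories, and then recall two standard facts. Throughout, the ring $R$, the integer $\beta$, and the Euler class $e(\MM)\in R$ of a line bundle $\MM$ are given by either row of this table:
$$\begin{array}{c|c|c}
R & \beta & e(\MM)\\ \hline
K^0(G/B) & 1 & 1-[\MM^\vee]\\
H^*(G/B) & 0 & c_1(\MM)
\end{array}$$
In both cases $x_j=e(\LL_j^\vee)$, and $1-\beta x_j$ is a unit, since it equals $[\LL_j]$ or $1$. Whenever $1-\beta b$ is a unit, put
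$$a\ominus b=\frac{a-b}{1-\beta b}.$$
Substituting the definitions gives
\begin{equation}\label{equation: root}
x_i\ominus x_j=e(\LL_i^\vee\otimes\LL_j).
\end{equation}

The next lemma is the only relation among the $x_j$ that we use.

\begin{lemma}\label{lemma: relation}
In the polynomial ring $R[t]$ we have $\prod_{j=1}^n(t\ominus x_j)=t^n$.
\end{lemma}

\begin{proof}
The $\LL_j^\vee$ are the successive quotients of a filtration of the trivial bundle $\mathcal{O}^n$. In cohomology the product is therefore $\sum_d(-1)^dc_d(\mathcal{O}^n)\,t^{n-d}=t^n$. In $K$-theory $t\ominus x_j=1+(t-1)[\LL_j^\vee]$, so the product is $\sum_d(t-1)^d[\bigwedge^d\mathcal{O}^n]=\sum_d\binom{n}{d}(t-1)^d=t^n$.
\end{proof}

\begin{proposition}\label{proposition: zero scheme}
Let $\EE$ be a vector bundle on $G/B$ with a filtration whose successive quotients are line bundles $\MM_1,\ldots,\MM_r$. If the zero scheme $Y$ of a section of $\EE$ has codimension at least $r$, then $[Y]=e(\MM_1)\cdots e(\MM_r)$ in $R$.
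\end{proposition}

\begin{proof}
Since $G/B$ is smooth, the hypothesis makes the $r$ local equations of $Y$ a regular sequence at each point of $Y$. The Koszul complex of the section thus resolves $\mathcal{O}_Y$, and in $K$-theory
$$[\mathcal{O}_Y]=\sum_d(-1)^d[\textstyle\bigwedge^d\EE^\vee]=\displaystyle\prod_{k=1}^r(1-[\MM_k^\vee]).$$
In cohomology, the class of the zero scheme of a regular section is the top Chern class~\cite[Proposition~14.1]{Ful98}, and $c_r(\EE)=\prod_k c_1(\MM_k)$.
\end{proof}

\section{Shuffles and Grothendieck and Schubert polynomials}

In this section we carry out the main step of the proof. We start from the definition of the polynomials of Lascoux and Sch\"utzenberger~\cite{LS82a,LS82b}.

Let $s_k$ be the transposition of $k$ and $k+1$. It acts on polynomials in $y_1,\ldots,y_{2n}$ by exchanging $y_k$ and $y_{k+1}$. Over any ring of coefficients, define
\begin{equation}\label{equation: operator}
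D_kf=\frac{(1-\beta y_{k+1})\,f-(1-\beta y_k)\,s_kf}{y_k-y_{k+1}}.
\end{equation}
The polynomials $P_w\in\mathbb{Z}[y_1,\ldots,y_{2n}]$ for $w\in S_{2n}$ are determined by
$$P_{w_0}=\prod_{k=1}^{2n}y_k^{2n-k}\qquad\text{and}\qquad P_{ws_k}=D_kP_w\quad\text{if } w(k)>w(k+1),$$
where $w_0=[2n,\ldots,2,1]$. By definition $P_w$ is $\mathfrak{G}_w$ when $\beta=1$ and $\mathfrak{S}_w$ when $\beta=0$.

We need one explicit value, a case of the well-known formula for dominant permutations.

\begin{lemma}\label{lemma: square}
If $u=[n+1,\ldots,2n,1,\ldots,n]$, then $P_u=(y_1\cdots y_n)^n$.
\end{lemma}

\begin{proof}
By~\eqref{equation: operator}, $D_k(y_kf)=f$ whenever $s_kf=f$. Suppose that $w$ is decreasing on the positions $p,\ldots,q$ and that $P_w$ is a monomial in which $y_p,\ldots,y_q$ have exponents $c+q-p,\ldots,c+1,c$. Applying $D_p,\ldots,D_{q-1}$ in this order moves the entry $w(p)$ to position $q$ and lowers each of the exponents of $y_p,\ldots,y_{q-1}$ by one. We can then repeat on the positions $p,\ldots,q-1$, and so on, until the whole block is increasing and all its exponents equal $c$. Starting from $w_0$, do this for the positions $1,\ldots,n$ with $c=n$, and then for the positions $n+1,\ldots,2n$ with $c=0$.
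\end{proof}

Call the entries $1,\ldots,n$ of a permutation {\em small} and the entries $n+1,\ldots,2n$ {\em large}. A {\em shuffle} is a permutation in which the small entries increase from left to right and so do the large entries. For any $v\in S_{2n}$, set
$$N(v)=\{(i,j)\in[n]^2\mid \text{the entry } j \text{ is to the left of the entry } n+i \text{ in } v\}.$$
Exchanging two adjacent entries changes $\#N(v)$ by at most one.

To keep the denominator in~\eqref{equation: operator} from vanishing, we evaluate at independent variables and pass to $R$ afterwards. Let $\Lambda$ be the domain obtained from $\mathbb{Z}[z_1,\ldots,z_{2n}]$ by inverting every $1-\beta z_m$, and write $\zvect_v=(z_{v(1)},\ldots,z_{v(2n)})$. Define a ring homomorphism
$$\rho:\Lambda\to R,\qquad \rho(z_j)=\rho(z_{n+j})=x_j\quad\text{for } j\in[n].$$
We apply $\rho$ to polynomials in the $y$-variables coefficient by coefficient. It commutes with each $D_k$.

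\begin{proposition}\label{proposition: main step}
For every shuffle $w$ there is a polynomial $Q\in\Lambda[y_1,\ldots,y_{2n}]$ such that
\begin{enumerate}
\item[(a)] $\rho(Q)=P_w$ in $R[y_1,\ldots,y_{2n}]$;
\item[(b)] $Q(\zvect_v)=0$ for every $v\in S_{2n}$ with $\#N(v)>\#N(w)$;
\item[(c)] $Q(\zvect_w)=\prod_{(i,j)\in[n]^2\setminus N(w)}(z_{n+i}\ominus z_j)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $\#N(w)$. If $N(w)$ is empty, then $w=u$, and we take
$$Q=\prod_{i=1}^n\prod_{j=1}^n(y_i\ominus z_j).$$
Lemmas~\ref{lemma: relation} and~\ref{lemma: square} give (a), and (c) is immediate. If $N(v)$ is nonempty, then the large entries do not fill the first $n$ positions of $v$. So $v(i)=j$ for some $i,j\in[n]$, and the factor $y_i\ominus z_j$ vanishes at $\zvect_v$. This gives (b).

If $N(w)$ is nonempty, then some small entry $w(k)=j$ is immediately followed by a large entry $w(k+1)=n+i$. The permutation $w'=ws_k$ is a shuffle with $N(w')=N(w)\setminus\{(i,j)\}$. Let $Q'$ be a polynomial satisfying (a)--(c) for $w'$, and put $Q=D_kQ'$. Since $w'(k)>w'(k+1)$, we have $\rho(Q)=D_kP_{w'}=P_w$, which is (a). For any $v\in S_{2n}$, formula~\eqref{equation: operator} gives
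$$Q(\zvect_v)=\frac{Q'(\zvect_v)}{z_{v(k)}\ominus z_{v(k+1)}}+\frac{Q'(\zvect_{vs_k})}{z_{v(k+1)}\ominus z_{v(k)}}$$
in the fraction field of $\Lambda$. If $\#N(v)>\#N(w)$, then $\#N(v)$ and $\#N(vs_k)$ both exceed $\#N(w')$, so both terms vanish. This proves (b). If $v=w$, then the first term still vanishes, and the second is $Q'(\zvect_{w'})/(z_{n+i}\ominus z_j)$. This proves (c).
\end{proof}

\section{Hessenberg varieties and their dimensions}

We next check that Proposition~\ref{proposition: zero scheme} applies to $\Y_{X,h}$. Let $M_n$ be the space of $n\times n$ matrices, and put
$$H=\{A\in M_n\mid A_{ji}=0\text{ whenever } j>h(i)\}.$$
This subspace has codimension $r=\sum_{i=1}^n(n-h(i))$, and
\begin{equation}\label{equation: expected}
\dim G/B-r=\sum_{i=1}^n(h(i)-i).
\end{equation}

\begin{lemma}\label{lemma: section}
For any $X$, the scheme $\Y_{X,h}$ is the zero scheme of a section of a rank $r$ vector bundle that has a filtration with successive quotients $\LL_i^\vee\otimes\LL_j$, one for each $(i,j)\in[n]^2$ with $j>h(i)$.
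\end{lemma}

\begin{proof}
Write $E_{ji}$ for the matrix units. For $b\in B$, the matrix $bE_{ji}b^{-1}$ equals $(b_{jj}/b_{ii})E_{ji}$ plus a combination of the other $E_{pq}$ with $p\leq j$ and $q\geq i$. Since $h$ is nondecreasing, $H$ is stable under conjugation by $B$. So we may form the bundle $G\times^B(M_n/H)$. The equations that define $\Y_{X,h}$ are exactly the components of its section $gB\mapsto[g,\,g^{-1}Xg+H]$.

Listing the $E_{ji}$ with $j>h(i)$ in weakly increasing order of $j-i$ gives a $B$-stable complete flag in $M_n/H$. The group $B$ acts on the successive quotients by the characters $b_{jj}/b_{ii}$. As $\LL_j$ is the bundle associated to the character $b_{jj}$, this flag induces the required filtration.
\end{proof}

Over $\mathbb{C}$, the following bound is part of the dimension formula of Brosnan and Chow~\cite{BC18} and Precup~\cite{Pre18}. It is the one place where we use regularity.

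\begin{proposition}\label{proposition: dimension}
If $X$ is regular, then $\Y_{X,h}$ has codimension at least $r$ in $G/B$.
\end{proposition}

\begin{proof}
Let $m=\dim H=n^2-r$. Write $\det(tI-A)=t^n+\sum_{d=1}^n\sigma_d(A)t^{n-d}$, so that $\sigma_d$ is homogeneous of degree $d$. In $\mathbb{P}(H\oplus\kk)=\mathbb{P}^m$ consider the closed subset
$$Z=\{[A:\lambda]\mid \sigma_d(A)=\lambda^d\sigma_d(X)\text{ for all } d\in[n]\}.$$
Because $h(i)\geq i$, the space $H$ contains all diagonal matrices, and the points $[A:0]$ with $A$ diagonal form a linear subspace $\mathbb{P}^{n-1}$. It does not meet $Z$, since a diagonal matrix with characteristic polynomial $t^n$ is zero. Two closed subvarieties of $\mathbb{P}^m$ meet whenever their dimensions sum to at least $m$~\cite[Theorem~I.7.2]{Har77}. Hence $\dim Z\leq m-n$.

Let $\widetilde{\Y}=\{g\in G\mid g^{-1}Xg\in H\}$ be the preimage of $\Y_{X,h}$ in $G$. The rule $g\mapsto[g^{-1}Xg:1]$ maps $\widetilde{\Y}$ to $Z$, and each nonempty fiber is a coset of the centralizer of $X$. A regular matrix has a cyclic vector, and any matrix commuting with it is determined by its value on that vector. So the fibers have dimension at most $n$. Therefore $\dim\widetilde{\Y}\leq m=\dim G-r$, and subtracting $\dim B$ finishes the proof.
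\end{proof}

\section{The product formula and the main theorem}

It remains to see that the two sides of Theorem~\ref{theorem: main} are the same product.

\begin{proof}[Proof of Theorem~\ref{theorem: main}]
Under either hypothesis $\Y_{X,h}$ has codimension at least $r$, by Proposition~\ref{proposition: dimension} or by~\eqref{equation: expected}. Lemma~\ref{lemma: section}, Proposition~\ref{proposition: zero scheme}, and~\eqref{equation: root} then give
$$[\Y_{X,h}]=\prod_{j>h(i)}(x_i\ominus x_j)\quad\text{in } R.$$

The permutation $w_h$ is a shuffle, because $i+h(i)$ is strictly increasing in $i$. Its entry $n+i$ is preceded by $i-1$ large entries and hence by exactly the small entries $1,\ldots,h(i)$. It follows that
$$N(w_h)=\{(i,j)\mid j\leq h(i)\}\qquad\text{and}\qquad\rho(\zvect_{w_h})=\xvect_h.$$
Let $Q$ be the polynomial that Proposition~\ref{proposition: main step} provides for $w_h$. By (a) and (c),
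$$P_{w_h}(\xvect_h)=\rho\bigl(Q(\zvect_{w_h})\bigr)=\prod_{j>h(i)}(x_i\ominus x_j)=[\Y_{X,h}].$$
This is the formula in $K$-theory when $\beta=1$ and the formula in cohomology when $\beta=0$.
\end{proof}

\begin{remark}
Two further results of~\cite{ITW20} can be recovered quickly. First, $\Y_{X,h}$ is locally cut out by a regular sequence when $X$ is regular, so it is Cohen--Macaulay and equidimensional. This deduction from the dimension bound appears in~\cite{AFZ20,ITW20}.

Second, one may also define a scheme structure on $\Y_{X,h}$ by the minors of size $h(i)+1$ of the matrices $(v_1,\ldots,v_{h(i)},Xv_1,\ldots,Xv_i)$, where $v_1,\ldots,v_n$ are the columns of $g$. Left multiplication by $g^{-1}$ preserves the ideal that these minors generate in $\kk[G]$. It turns the first $h(i)$ columns into the first $h(i)$ standard basis vectors, and the others into the first $i$ columns of $g^{-1}Xg$. The ideal for a given $i$ is thus generated by the entries $(g^{-1}Xg)_{pq}$ with $p>h(i)$ and $q\leq i$. Since $h$ is nondecreasing, the sum of these ideals over $i$ is the ideal we have used. So Theorem~\ref{theorem: main} holds for either definition.
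\end{remark}

\end{document}
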